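\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\e{\varepsilon}
\newcommand\A{\mathcal{A}}
\newcommand\T{\mathcal{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}

\title[Multilinear maximal and sparse operators]{Best constants in weighted estimates for multilinear maximal and sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ga\l\k azka, Jiao, Os\k ekowski and Wu have found the best constant in the weighted $L^{p_1}\times\ldots\times L^{p_m}\to L^p$ estimate for the multilinear maximal operator on a probability space with a tree. We extend their theorem to $\ell^r$ sums of products of averages with Carleson coefficients, the maximal operator being the case $r=\infty$. The best constant is identified for all $m\geq1$, $1<p_j<\infty$, $0<r\leq\infty$, all values of the Muckenhoupt characteristic and every tree. For $r\geq p$ we also find the best constant for $\eta$-sparse families, for each $\eta\in(0,1)$, and we show that the resulting formula can fail when $r<p$.
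\end{abstract}

\maketitle

\section{Introduction}
Quantitative weighted estimates in Calder\'on--Zygmund theory are usually proved in two stages. The operator is first dominated by a positive dyadic model, such as a maximal function or a sum of averages over a sparse family of cubes, and then the model is estimated (see \cite{CR,CMP,DLP,LN}). The optimal powers of the Muckenhoupt characteristic in the second stage are well understood, but much less is known about the optimal constants. In this paper we determine them for a scale of multilinear models which has the maximal operator at one end. We work in the following setting, due to Melas \cite{Me}.

\begin{definition}
Let $(X,\mu)$ be a nonatomic probability space. A \emph{tree} is a family $\T=\bigcup_{n\geq0}\T^n$ of sets of positive measure such that $\T^0=\{X\}$, the partition $\T^{n+1}$ is obtained by splitting each element of $\T^n$ into finitely many, and at least two, parts, and $\max_{Q\in\T^n}\mu(Q)\to0$.
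\end{definition}

The basic example is the family of dyadic subcubes of $[0,1)^N$. A weight is a positive, finite, measurable function on $X$. We write $\sigma(Q)=\int_Q\sigma\dd\mu$ and $\langle\sigma\rangle_Q=\sigma(Q)/\mu(Q)$. Throughout, $m\geq1$, $\vec P=(p_1,\ldots,p_m)\in(1,\infty)^m$ and $1/p=\sum_j1/p_j$. Given weights $\vec w=(w_1,\ldots,w_m)$ and a nonempty family $\cS\subseteq\T$, put
$$ v_{\vec w}=\prod_{j=1}^mw_j^{p/p_j},\qquad \sigma_j=w_j^{1-p_j'},\qquad [\vec w]_{\cS}=\sup_{Q\in\cS}\langle v_{\vec w}\rangle_Q\prod_{j=1}^m\langle\sigma_j\rangle_Q^{p/p_j'}.$$
Thus $[\vec w]_{\T}=[\vec w]_{A_{\vec P}}$ is the multilinear Muckenhoupt characteristic of \cite{LOPTT}. The symbol $\|\cdot\|_{\vec w}$ stands for the operator norm from $L^{p_1}(w_1)\times\ldots\times L^{p_m}(w_m)$ to $L^p(v_{\vec w})$.

\smallskip

\emph{Maximal operator.} Let $\mathcal M\vec f=\sup_{Q\in\T}\prod_{j=1}^m\langle|f_j|\rangle_Q\chi_Q$. For $m=1$, the optimal power of the characteristic in the bound for $\mathcal M$ was found by Buckley \cite{Bu}, and the best constant by Os\k ekowski \cite{Os}. For general $m$, the optimal power $\max_jp_j'/p$ was obtained by Li, Moen and Sun \cite{LMS}, after partial results in \cite{DLP}. The best constant was identified recently by Ga\l\k azka, Jiao, Os\k ekowski and Wu.

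\begin{theorem}[\cite{GJOW}]\label{old}
Let $c\geq1$ and let $\alpha\in[0,\min_jp_j-1)$ solve
$$c(1+\alpha)\prod_{j=1}^m\big(1+\alpha(1-p_j')\big)^{p/p_j'}=1.$$
If $[\vec w]_{A_{\vec P}}\leq c$, then $\|\mathcal M\|_{\vec w}\leq\prod_{j=1}^mp_j/(p_j-1-\alpha)$. The constant is the best possible for every tree.
\end{theorem}

\emph{Sparse operators.} A sequence $\lambda=(\lambda_Q)_{Q\in\T}$ of nonnegative numbers is a \emph{Carleson sequence} if
\begin{equation}\label{carleson}
\sum_{Q\subseteq R}\lambda_Q\mu(Q)\leq\mu(R)\qquad\mbox{for all }R\in\T.
\end{equation}
For $0<r<\infty$ we define
$$\A^r_\lambda\vec f=\Bigg(\sum_{Q\in\T}\lambda_Q\prod_{j=1}^m\langle|f_j|\rangle_Q^r\,\chi_Q\Bigg)^{1/r},\qquad \A^\infty_\lambda\vec f=\sup_{\lambda_Q>0}\prod_{j=1}^m\langle|f_j|\rangle_Q\,\chi_Q.$$
If $\lambda_Q=2^{-n-1}$ for $Q\in\T^n$, then \eqref{carleson} holds and $\A_\lambda^\infty=\mathcal M$. The cases $r=1$ and $r=2$ are the models for multilinear singular integrals and square functions. The optimal power of the characteristic is $\max\{1/r,p_1'/p,\ldots,p_m'/p\}$; see \cite{CMP,Mo,LMS} for $r=1$, and \cite{BH,HL,ZK} for other values of $r$ and for mixed bounds. To our knowledge, the best constant in the weighted multilinear setting was known only for $r=\infty$.

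To state our result, we treat the target space as an additional coordinate, numbered $0$. Set
\begin{equation}\label{notation}
q_0=\frac pr,\quad\omega_0=\frac1{mp},\qquad q_j=p_j',\quad\omega_j=\frac1{mp_j'}\quad(1\leq j\leq m).
\end{equation}
Then $\sum_{j=0}^m\omega_j=1$. We will use the notation
$$\bar q=\sum_{j=0}^m\omega_jq_j=1+\frac1{mr},\qquad q^*=\max_{0\leq j\leq m}q_j,\qquad G(x)=\prod_{j=0}^mx_j^{\omega_j},\qquad\gamma=c^{1/(mp)},$$
and $\one=(1,\ldots,1)$. When $r=\infty$, we have $q_0=0$, and factors raised to the power $1/r$ or $q_0$ are equal to $1$. Define
\begin{equation}\label{defC}
C_r(\vec P,c)=\max\Bigg\{\Big(\frac p{ra_0}\Big)^{1/r}\prod_{j=1}^m\frac{p_j'}{a_j}\,:\,a\in(0,\infty)^{m+1},\ \sum_{j=0}^m\omega_ja_j=1,\ G(a)=\frac1\gamma\Bigg\}.
\end{equation}

\begin{theorem}\label{mainthm}
Let $\vec P\in(1,\infty)^m$, $0<r\leq\infty$ and $c\geq1$. If $\lambda$ is a Carleson sequence and $[\vec w]_{\{Q:\lambda_Q>0\}}\leq c$, then
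\begin{equation}\label{mainin}
\|\A^r_\lambda\|_{\vec w}\leq C_r(\vec P,c).
\end{equation}
For every tree and every $\e>0$ there are a Carleson sequence $\lambda$ and weights with $[\vec w]_{A_{\vec P}}\leq c$ such that $\|\A_\lambda^r\|_{\vec w}>C_r(\vec P,c)-\e$.
\end{theorem}

The constant is as explicit as that of Theorem \ref{old}. If $c>1$ and $q_0,\ldots,q_m$ are not all equal, then the maximum in \eqref{defC} is attained at $a_j=(t-q_j)/(t-\bar q)$, where $t>q^*$ is the unique root of
\begin{equation}\label{deft}
\gamma\prod_{j=0}^m(t-q_j)^{\omega_j}=t-\bar q.
\end{equation}
For $r=\infty$, the substitution $\alpha=1/(t-1)$ gives $a_0=1+\alpha$ and $a_j=1+\alpha(1-p_j')$, so we recover Theorem \ref{old}. In the two remaining cases we have
$$C_r(\vec P,1)=\Big(\frac pr\Big)^{1/r}\prod_{j=1}^mp_j',\qquad\mbox{and}\qquad C_r(\vec P,c)=q^{mq}c^{q/p}\quad\mbox{if all }q_j\mbox{ equal }q.$$
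For instance, if $r=1$ and $p_1=\ldots=p_m=m+1$, which is the setting of the multilinear $A_2$ bound of \cite{DLP}, then the best constant is $(1+1/m)^{m+1}c$.

One can ask for more. A family $\cS\subseteq\T$ is \emph{$\eta$-sparse} if $\eta\chi_\cS$ is a Carleson sequence. This holds, in particular, if there are pairwise disjoint sets $E_Q\subseteq Q$ with $\mu(E_Q)\geq\eta\mu(Q)$ for $Q\in\cS$. Let $\A_\cS^r$ be the operator with the coefficients $\lambda=\chi_\cS$. Theorem \ref{mainthm} gives $\|\A_\cS^r\|_{\vec w}\leq\eta^{-1/r}C_r(\vec P,c)$, and we will see that this is asymptotically sharp as $\eta\to0$. For a fixed $\eta\in(0,1)$, self-similar examples suggest the constant
\begin{equation}\label{defK}
K_r(\vec P,c,\eta)=\max\ \big(1-s_0^{r/p}\big)^{-1/r}\prod_{j=1}^m\frac\eta{1-s_j^{1/p_j'}},
\end{equation}
where the maximum is taken over the nonempty compact set of $s\in(0,1)^{m+1}$ such that
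\begin{equation}\label{adm}
G(s)=1-\eta,\qquad G(\one-s)=\eta/\gamma.
\end{equation}

\begin{theorem}\label{sparsethm}
Let $\vec P\in(1,\infty)^m$, $0<r\leq\infty$, $c\geq1$ and $0<\eta<1$.

{\rm(i)} If $r\geq p$, then for any $\eta$-sparse family $\cS$ and any weights with $[\vec w]_\cS\leq c$,
\begin{equation}\label{sparsein}
\|\A^r_\cS\|_{\vec w}\leq K_r(\vec P,c,\eta).
\end{equation}
The same is true for $r<p$, provided $c>1$, the numbers $q_0,\ldots,q_m$ are not all equal, and $\eta$ is smaller than some $\eta_0(\vec P,r,c)>0$.

{\rm(ii)} Every tree contains an $\eta$-sparse family $\cS$ such that $\|\A_\cS^r\|_{\vec w}\geq K_r(\vec P,c,\eta)$ for some weights with $[\vec w]_\cS=c$. For the dyadic tree of $[0,1)^N$ and $2^N\eta\in\mathbb N$, one can also have $[\vec w]_{A_{\vec P}}=c$.

{\rm(iii)} If $m\geq2$, $1/m<r<p$, $c>1$ and $\eta$ is sufficiently close to $1$, then \eqref{sparsein} fails for some tree, some $\eta$-sparse family and some weights with $[\vec w]_{A_{\vec P}}=c$.
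\end{theorem}

So, for $m\geq2$, $r>1/m$ and $c>1$, formula \eqref{defK} gives the best constant for all $\eta$ if and only if $r\geq p$. For $r<p$, outside the range given in (i), we do not determine the best constant for a fixed $\eta$.

The proof of Theorem \ref{old} in \cite{GJOW} combines a testing estimate, obtained by a Bellman function, with the multilinear Carleson embedding theorem. Our argument is different. We attach to $\vec f$ a system of $m+1$ potentials, one for each of the weights $v_{\vec w},\sigma_1,\ldots,\sigma_m$, and follow their geometric mean along the tree. Sums of this form are familiar from the two-weight theory of positive dyadic operators \cite{COV}, and telescoping their powers is a classical device in proofs of Hardy's inequality. The examples in Section 4 adapt the constructions of \cite{Me,GJOW}.

Section 2 contains the elementary inequalities we need, and Section 3 the proofs of \eqref{mainin} and \eqref{sparsein}. The lower bounds are established in Section 4. In Section 5 we prove Theorem \ref{sparsethm}\,(iii).

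\section{Special functions and their properties}
For $t>q^*$, define
$$a_j(t)=\frac{t-q_j}{t-\bar q},\qquad\Xi(t)=\gamma^t\prod_{j=0}^mq_j^{q_j\omega_j}a_j(t)^{\omega_j(t-q_j)}.$$
Since $\sum_j\omega_ja_j(t)=1$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
\prod_{j=0}^m\Big(\frac{x_j}{a_j(t)}\Big)^{\omega_ja_j(t)}\leq\sum_{j=0}^m\omega_jx_j,\qquad x\in[0,\infty)^{m+1}.
\end{equation}

\begin{lemma}\label{constant}
We have $C_r(\vec P,c)^{1/m}=\inf_{t>q^*}\Xi(t)$. If the $q_j$ are not all equal, then $t\mapsto G(a(t))$ increases strictly from $0$ to $1$; if in addition $c>1$, the maximum in \eqref{defC} is attained at $a(t)$, where $t$ solves \eqref{deft}.
\end{lemma}
\begin{proof}
Put $F(a)=\prod_{j=0}^m(q_j/a_j)^{q_j\omega_j}$, so that the expression maximized in \eqref{defC} is $F(a)^m$. If $a$ satisfies the constraints there, then by \eqref{amgm},
$$F(a)=\gamma^t\prod_{j=0}^mq_j^{q_j\omega_j}a_j^{\omega_j(t-q_j)}\leq\Xi(t).$$
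For the reverse bound, note that $\Xi(t)=F(a(t))\big(\gamma G(a(t))\big)^t$. If $c=1$, then $\Xi(t)\leq F(a(t))\to F(\one)$ as $t\to\infty$. If all $q_j$ equal $q$, then $\Xi(t)\to\gamma^qq^q$ as $t\downarrow q$, and this is the value of $F$ at each admissible point. Finally, suppose that the $q_j$ are not all equal. Then
$$\frac{\mathrm d}{\mathrm dt}\log G(a(t))=\sum_{j=0}^m\frac{\omega_j}{t-q_j}-\frac1{t-\bar q}>0$$
by Jensen's inequality, and $G(a(t))$ tends to $0$ at $q^*$ and to $1$ at infinity. Hence for $c>1$ equation \eqref{deft} has a unique root. At this root $a(t)$ is admissible and $\Xi(t)=F(a(t))$.
\end{proof}

The rest of this section is needed only for Theorem \ref{sparsethm}. We assume $r<\infty$. For $s\in[0,1]^{m+1}$, let
$$B(s)=G(\one-s),\qquad H(s)=\prod_{j=0}^m\big(1-s_j^{1/q_j}\big)^{q_j\omega_j}.$$
The expression maximized in \eqref{defK} equals $(\eta/H(s))^m$. For $x\in(0,1)$ and a fixed $t>q^*$, put
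$$k(x)=\frac x{1-x},\qquad\zeta_j(x)=k(x^{1/q_j}),\qquad g_j=tk-\zeta_j.$$
Bernoulli's inequality, applied to $x^{1/q_j}$ and to $x^{-1/q_j}$, shows that
\begin{equation}\label{bern}
d_j:=\zeta_j-q_jk\quad\mbox{lies between $0$ and $q_j-1$},
\end{equation}
and that $d_j>0$ if $q_j>1$. We have $xg_j'=tk(1+k)-\zeta_j(1+\zeta_j)/q_j$ and $g_j+t-1=t(1+k)-(1+\zeta_j)$. Multiplying out, we obtain
\begin{equation}\label{identity}
(t-q_j)\,xg_j'-g_j(g_j+t-1)=\frac t{q_j}\,d_j\,(q_j-1-d_j)\geq0.
\end{equation}
Since $t>q^*>1$, it follows that $g_j'>0$ wherever $g_j>0$. Furthermore, $g_j(0+)=0$, and $g_j(1-)=\infty$ by \eqref{bern}. Thus for each $\nu>0$ the equation $g_j(x)=\nu$ has a unique solution $s_j(t,\nu)$, with $g_j<\nu$ to the left of it and $g_j>\nu$ to the right. This solution is smooth in $(t,\nu)$, increases strictly with $\nu$, and tends to $1$ as $\nu\to\infty$.

\begin{lemma}\label{plane}
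Fix $t>q^*$ and $\nu>0$. Let $\tilde B$, $\tilde G$, $\tilde H$ be the functions $B$, $G$, $H$ divided by their values at $s(t,\nu)$. Then
\begin{equation}\label{planein}
t\tilde B(s)+\nu\tilde G(s)\leq\tilde H(s)+t+\nu-1\qquad\mbox{for all }s\in[0,1]^{m+1}.
\end{equation}
\end{lemma}
\begin{proof}
For $\xi>0$, consider
$$W(\xi)=\sup_{s\in(0,1)^{m+1}}\log\frac{\tilde B(s)^t\tilde G(s)^\xi}{\tilde H(s)}.$$
The function under the supremum is a sum of functions of one variable, and its derivative with respect to $\log s_j$ is $\omega_j(\xi-g_j(s_j))$. So the supremum is attained at $s(t,\xi)$, and $W'(\xi)=\log\tilde G(s(t,\xi))$. In particular, $W(\nu)=W'(\nu)=0$. Differentiating again and using \eqref{identity}, we get, with $s_j=s_j(t,\xi)$,
$$W''(\xi)=\sum_{j=0}^m\frac{\omega_j}{s_jg_j'(s_j)}\leq\frac{t-\bar q}{\xi(\xi+t-1)}\leq\frac1\xi-\frac1{\xi+t-1}.$$
Two integrations give
$$W(\xi)\leq\xi\log\frac\xi\nu-(\xi+t-1)\log\frac{\xi+t-1}{\nu+t-1}.$$
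Now fix $s\in(0,1)^{m+1}$ and choose $\xi=\nu\tilde G(s)/\tilde B(s)$. The last estimate implies
$$\tilde B(s)^{t+\xi}\leq\tilde H(s)\Big(\frac{\nu+t-1}{\xi+t-1}\Big)^{\xi+t-1}.$$
By the arithmetic--geometric mean inequality, $(t+\xi)\tilde B(s)\leq\tilde H(s)+\nu+t-1$, which is \eqref{planein}. The boundary points follow by continuity.
\end{proof}

\begin{lemma}\label{exist}
Suppose that $c>1$, $r<\infty$ and the parameters are as in Theorem {\rm\ref{sparsethm}\,(i)}. Then $s(t,\nu)$ satisfies \eqref{adm} for some $t>q^*$ and $\nu>0$.
\end{lemma}
\begin{proof}
Assume first that $r\geq p$, that is, $q_0\leq1$. By \eqref{bern} we have $g_0\geq(t-q_0)k$, so $s_0(t,\nu)\to0$ as $\nu\to0$. Hence for each $t>q^*$ there is a unique $\nu(t)$ such that the point $s=s(t,\nu(t))$ satisfies $G(s)=1-\eta$, and $\nu(t)$ is continuous. We examine $B(s)$ at both ends of the range of $t$.

Pick $i$ with $q_i=q^*$. Since $g_i(s_i)>0$, we have $\zeta_i(s_i)/k(s_i)<t$. The function $\zeta_i/k$ is continuous, exceeds $q^*$ on $(0,1)$ and tends to infinity at $0$. Therefore $s_i\to1$ and $B(s)\to0$ as $t\downarrow q^*$. Next, some coordinate of $s$ is at most $1-\eta$, so $\nu(t)\leq tk(1-\eta)$. By \eqref{bern}, we get $(t-q_j)k(s_j)\leq tk(1-\eta)+q^*$ for all $j$. Thus $\limsup s_j\leq1-\eta$ and $\liminf B(s)\geq\eta$ as $t\to\infty$. Consequently, $B(s)=\eta/\gamma$ for some $t$.

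Now let $r<p$. By Lemma \ref{constant}, there are $q^*<t_1<t_2$ with $G(a(t_1))<1/\gamma<G(a(t_2))$. By \eqref{bern}, as $\nu\to\infty$ we have $1-s_j(t,\nu)=(t-q_j)/\nu+O(\nu^{-2})$, uniformly for $t\in[t_1,t_2]$. Hence
$$\frac{B(s(t,\nu))}{1-G(s(t,\nu))}\longrightarrow G(a(t))$$
uniformly on this interval. If $\eta$ is small, then $G(s(t,1))<1-\eta$ on $[t_1,t_2]$. So $\nu(t)$ is well defined and continuous there, and it tends to infinity uniformly as $\eta\to0$. Thus, for small $\eta$, the number $B(s(t,\nu(t)))$ is less than $\eta/\gamma$ at $t_1$ and greater than $\eta/\gamma$ at $t_2$. The claim follows by continuity.
\end{proof}

\section{Proof of \eqref{mainin} and \eqref{sparsein}}
Put $\sigma_0=v_{\vec w}$ and $\cS=\{Q:\lambda_Q>0\}$. The relation between the weights and the assumption $[\vec w]_\cS\leq c$ take the symmetric form
\begin{equation}\label{sym}
G(\sigma_0,\ldots,\sigma_m)=1,\qquad G\big(\langle\sigma_0\rangle_Q,\ldots,\langle\sigma_m\rangle_Q\big)\leq\gamma\quad\mbox{for }Q\in\cS.
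\end{equation}
In particular, $0<\sigma_j(Q)<\infty$ for $Q\in\cS$. Fix nonnegative functions $f_j$ with $\|f_j\|_{L^{p_j}(w_j)}=1$, and write $y_Q=\prod_{j=1}^m\langle f_j\rangle_Q$. By H\"older's inequality, $y_Q$ is finite for $Q\in\cS$. By monotone convergence we may assume that $\cS$ is finite, and we may discard those $Q$ for which $y_Q=0$. For the time being, let $r<\infty$.

For $Q\in\cS$, define
$$b_Q=\sigma_0(Q)\Bigg[\Big(\sum_{R\supseteq Q}\lambda_Ry_R^r\Big)^{q_0}-\Big(\sum_{R\supsetneq Q}\lambda_Ry_R^r\Big)^{q_0}\Bigg]>0,\qquad I=\sum_{Q\in\cS}b_Q.$$
Here and below, all sums run over elements of $\cS$. For $0\leq j\leq m$ and $\tau\in[0,1]$, introduce the potentials and their geometric mean:
$$U_j(Q,\tau)=\sum_{R\supsetneq Q}\frac{b_R}{\sigma_j(R)}+\tau\frac{b_Q}{\sigma_j(Q)},\qquad\Phi(Q,\tau)=G\big(U(Q,\tau)\big).$$
We write $\Delta_Q\psi=\psi(Q,1)-\psi(Q,0)$ for the increment of a function $\psi(Q,\tau)$.

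\begin{lemma}\label{potentials}
We have $I=\int_X(\A^r_\lambda\vec f)^pv_{\vec w}\dd\mu$ and
\begin{align}
\sum_Q\lambda_Q\mu(Q)\Phi(Q,1)&\leq\sum_Q\mu(Q)\Delta_Q\Phi\leq I,\label{p1}\\
\sum_Q\mu(Q)\langle f_j\rangle_Q\,\Delta_Q\big(U_j^{1/q_j}\big)&\leq I^{1/q_j}\qquad(1\leq j\leq m).\label{p2}
\end{align}
Furthermore, for each $Q\in\cS$,
\begin{equation}\label{p3}
\Delta_Q\big(U_0^{1/q_0}\big)=\lambda_Qy_Q^r,\qquad b_Q\leq\gamma\,\mu(Q)\,G\big(\Delta_QU\big).
\end{equation}
\end{lemma}
\begin{proof}
The sum defining $U_0$ telescopes, so $U_0(Q,1)=(\sum_{R\supseteq Q}\lambda_Ry_R^r)^{q_0}$, and the same holds for $U_0(Q,0)$ with $R\supsetneq Q$. This gives the identity in \eqref{p3}. The inequality there follows from \eqref{sym}, since $\Delta_QU_j=b_Q/\sigma_j(Q)$.

Let $u_j=\sum_Qb_Q\chi_Q/\sigma_j(Q)$. Then $\int_Xu_j\sigma_j\dd\mu=I$ for every $j$, and $u_0=(\A_\lambda^r\vec f)^p$. The elements of $\cS$ containing a given point form a chain. Hence, for any function $\varphi$ with $\varphi(0)=0$,
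$$\varphi(u)=\sum_Q\Delta_Q\big(\varphi(U)\big)\chi_Q.$$
Taking $\varphi=G$ and using \eqref{sym} and H\"older's inequality, we get
$$\sum_Q\mu(Q)\Delta_Q\Phi=\int_XG(u)\dd\mu=\int_X\prod_{j=0}^m(u_j\sigma_j)^{\omega_j}\dd\mu\leq I.$$
The first inequality in \eqref{p1} is obtained by inserting $\Phi(Q,1)=\sum_{R\supseteq Q}\Delta_R\Phi$, changing the order of summation and applying \eqref{carleson}. Finally, the left-hand side of \eqref{p2} equals
$$\int_Xf_ju_j^{1/q_j}\dd\mu=\int_Xf_jw_j^{1/p_j}(u_j\sigma_j)^{1/q_j}\dd\mu\leq I^{1/q_j}.\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{mainin}]
\emph{Step 1. Four integral estimates.} Equip $\cS\times(0,1)$ with the measure $\dd\rho=\mu(Q)\Phi(Q,\tau)\dd\tau$, and consider the positive functions
$$x_j=\frac{\partial_\tau U_j}{U_j},\qquad\ell=y_Q^{-r}\,\partial_\tau\big(U_0^{1/q_0}\big)=\frac{x_0U_0^{1/q_0}}{q_0y_Q^r}.$$
We have $\partial_\tau\Phi=\Phi\sum_j\omega_jx_j$ and $\Phi\,G(x)=G(\Delta_QU)$. Moreover, $\Phi$ increases with $\tau$, and $\int_0^1\ell\dd\tau=\lambda_Q$ by \eqref{p3}. Therefore \eqref{p1} and \eqref{p3} yield
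\begin{equation}\label{three}
\int\sum_{j=0}^m\omega_jx_j\dd\rho\leq I,\qquad\int\ell\dd\rho\leq I,\qquad\int G(x)\dd\rho\geq\frac I\gamma.
\end{equation}
Recall that $q_0\omega_0=1/(mr)$ and $q_j\omega_j=1/m$ for $j\geq1$. The definition of $\ell$ gives $y_Q^{1/m}=U_0^{\omega_0}(x_0/(q_0\ell))^{1/(mr)}$, so
$$\prod_{j=1}^m\Big(\langle f_j\rangle_Q\,\partial_\tau\big(U_j^{1/q_j}\big)\Big)^{1/m}=\Phi\,\ell^{-1/(mr)}\prod_{j=0}^m\Big(\frac{x_j}{q_j}\Big)^{q_j\omega_j}.$$
Multiply by $\mu(Q)$, integrate over $\tau$ and sum over $Q$. By H\"older's inequality and \eqref{p2},
\begin{equation}\label{fourth}
\int\ell^{-1/(mr)}\prod_{j=0}^mx_j^{q_j\omega_j}\dd\rho\leq I^{1-\omega_0}\prod_{j=0}^mq_j^{q_j\omega_j}.
\end{equation}

\emph{Step 2. The case $r<\infty$.} Fix $t>q^*$ and factorize
$$G(x)=\Big(\ell^{-1/(mr)}\prod_{j=0}^mx_j^{q_j\omega_j}\Big)^{1/t}\cdot\ell^{(\bar q-1)/t}\cdot\Big(\prod_{j=0}^mx_j^{\omega_ja_j(t)}\Big)^{(t-\bar q)/t}.$$
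The three outer exponents are positive and add up to $1$. Apply H\"older's inequality, and estimate the three resulting integrals by \eqref{fourth}, \eqref{three} and \eqref{amgm}. We obtain
$$\Big(\frac I\gamma\Big)^t\leq I^{1-\omega_0}\prod_{j=0}^mq_j^{q_j\omega_j}\cdot I^{\bar q-1}\cdot I^{t-\bar q}\prod_{j=0}^ma_j(t)^{\omega_j(t-q_j)},$$
that is, $I^{\omega_0}\leq\Xi(t)$. Since $m\omega_0=1/p$, this reads
\begin{equation}\label{Xi}
\|\A^r_\lambda\vec f\|_{L^p(v_{\vec w})}\leq\Xi(t)^m,
\end{equation}
and Lemma \ref{constant} gives the claim.

\smallskip

\emph{Step 3. The case $r=\infty$.} As $\cS$ is finite, $\A_\lambda^\infty\vec f\leq(\min_{\cS}\lambda_Q)^{-1/r}\A^r_\lambda\vec f$. Fix $t>\max_{j\geq1}p_j'$ and let $r\to\infty$ in \eqref{Xi}. The number $\Xi(t)$ converges to its value for $r=\infty$, and we apply Lemma \ref{constant} again.
\end{proof}

\begin{proof}[Proof of \eqref{sparsein}]
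\emph{Step 1. Reduction to averages.} Assume that $r<\infty$ and $c>1$. We use Lemma \ref{potentials} with $\lambda=\eta\chi_\cS$, this time only at $\tau=0$ and $\tau=1$. For $Q\in\cS$, let $s_j(Q)=U_j(Q,0)/U_j(Q,1)\in[0,1)$. Let $N=\sum_Q\mu(Q)\Phi(Q,1)$, and write
$$\E\psi=\frac1N\sum_Q\mu(Q)\Phi(Q,1)\,\psi(s(Q)).$$
We have $\Phi(Q,0)=\Phi(Q,1)G(s(Q))$ and $G(\Delta_QU)=\Phi(Q,1)B(s(Q))$. So \eqref{p1} and \eqref{p3} give
\begin{equation}\label{chain}
\eta\leq1-\E G\leq I/N\leq\gamma\,\E B.
\end{equation}
Next, the identity in \eqref{p3} implies
$$\prod_{j=1}^m\Big(\langle f_j\rangle_Q\,\Delta_Q\big(U_j^{1/q_j}\big)\Big)^{1/m}=\eta^{-1/(mr)}\,\Phi(Q,1)H(s(Q)).$$
Hence, by H\"older's inequality and \eqref{p2}, $\eta^{-1/(mr)}N\,\E H\leq I^{1-\omega_0}$. Combining this with $I\leq\gamma N\,\E B$, we arrive at
\begin{equation}\label{ratio}
\|\A_\cS^r\vec f\|_{L^p(v_{\vec w})}=\eta^{-1/r}I^{1/p}\leq\Big(\frac{\gamma\,\E B}{\E H}\Big)^m.
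\end{equation}

\emph{Step 2. Application of Lemma \ref{plane}.} Take $t$ and $\nu$ from Lemma \ref{exist}, and put $s^*=s(t,\nu)$ and $\delta=1-\eta$. Then $\tilde B=\gamma B/\eta$ and $\tilde G=G/\delta$. By \eqref{chain}, we have $\E\tilde B\geq1$ and $\delta\,\E\tilde G\geq1-\eta\,\E\tilde B$. Averaging \eqref{planein} therefore gives
$$\E\tilde H\geq t\,\E\tilde B+\frac\nu\delta\big(1-\eta\,\E\tilde B\big)-(t+\nu-1)=\E\tilde B+\Big(t-1-\frac{\nu\eta}\delta\Big)\big(\E\tilde B-1\big).$$
Inequality \eqref{planein} at $s=\one$ says that $t-1-\nu\eta/\delta\geq0$. Thus $\E\tilde H\geq\E\tilde B$, and the right-hand side of \eqref{ratio} is at most $(\eta/H(s^*))^m\leq K_r(\vec P,c,\eta)$.

\smallskip

\emph{Step 3. The limiting cases.} Let $r\geq p$. For $c=1$, apply the estimate with $c'>1$ and let $c'\downarrow1$; any limit point of the corresponding maximizers in \eqref{defK} satisfies \eqref{adm} with $\gamma=1$. For $r=\infty$, use $\A^\infty_\cS\leq\A_\cS^r$ and note that $(1-s_0^{r/p})^{-1/r}\to1$ as $r\to\infty$, uniformly on the compact set \eqref{adm}.
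\end{proof}

\section{On the lower bounds for the constants}
\subsection{Proof of Theorem \ref{sparsethm}\,(ii)}
We need the following fact from \cite{Me}: for any $Q\in\T$ and $\delta\in(0,1)$, there are pairwise disjoint elements of $\T$, contained in $Q$, whose measures add up to $\delta\mu(Q)$.

\smallskip

\emph{Step 1. The family and the weights.} Let $\delta=1-\eta$ and $\cS_0=\{X\}$. Given $\cS_n$, apply the above fact to each of its elements, and let $\cS_{n+1}$ consist of all the sets obtained. Put $X_n=\bigcup_{Q\in\cS_n}Q$ and $\cS=\bigcup_n\cS_n$. The sets $E_Q=Q\setminus X_{n+1}$, $Q\in\cS_n$, are pairwise disjoint and have measure $\eta\mu(Q)$, so $\cS$ is $\eta$-sparse.

Take any $s\in(0,1)^{m+1}$ with $G(s)=\delta$, and define
$$\sigma_j=(s_j/\delta)^n\quad\mbox{on }X_n\setminus X_{n+1},\qquad0\leq j\leq m.$$
Then $G(\sigma_0,\ldots,\sigma_m)=1$, so the weights $w_j=\sigma_j^{1-p_j}$, $1\leq j\leq m$, satisfy $v_{\vec w}=\sigma_0$. Summing a geometric series, we find that
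\begin{equation}\label{averages}
\langle\sigma_j\rangle_Q=\Big(\frac{s_j}\delta\Big)^n\frac\eta{1-s_j}\qquad\mbox{for }Q\in\cS_n.
\end{equation}
Hence $[\vec w]_\cS=(\eta/G(\one-s))^{mp}$.

\smallskip

\emph{Step 2. The test functions.} Fix a large integer $L$. For $1\leq j\leq m$, put $z_j=s_j^{1/q_j}$, and let $f_j=(z_j/\delta)^n$ on $X_n\setminus X_{n+1}$ for $n<L$, and $f_j=0$ on $X_L$. Then $f_j^{p_j}w_j=\delta^{-n}$ on $X_n\setminus X_{n+1}$ for $n<L$, so $\prod_j\|f_j\|^p_{L^{p_j}(w_j)}=L\eta$. The condition $G(s)=\delta$ means that $\prod_{j=1}^m(z_j/\delta)=s_0^{-1/p}$. Thus, for $Q\in\cS_i$ and $i<L$,
$$\prod_{j=1}^m\langle f_j\rangle_Q=s_0^{-i/p}\prod_{j=1}^m\frac{\eta(1-z_j^{L-i})}{1-z_j}.$$
Consequently, on $X_n\setminus X_{n+1}$ with $n<L$ we have
$$\A_\cS^r\vec f\geq s_0^{-n/p}\Bigg(\frac{1-s_0^{(n+1)r/p}}{1-s_0^{r/p}}\Bigg)^{1/r}\prod_{j=1}^m\frac{\eta(1-z_j^{L-n})}{1-z_j}.$$
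Since $\sigma_0(X_n\setminus X_{n+1})=\eta s_0^n$, we may integrate the $p$-th power, divide by $L\eta$ and let $L\to\infty$. This gives
\begin{equation}\label{lower}
\|\A_\cS^r\|_{\vec w}\geq\big(1-s_0^{r/p}\big)^{-1/r}\prod_{j=1}^m\frac\eta{1-s_j^{1/q_j}}.
\end{equation}
If $s$ is a maximizer in \eqref{defK}, then $[\vec w]_\cS=c$ and we get the first assertion.

For the dyadic tree with $2^N\eta\in\mathbb N$, we form $\cS_{n+1}$ by choosing $2^N\delta$ children of each cube of $\cS_n$. The weights are then constant on each dyadic cube not belonging to $\cS$, so $[\vec w]_{A_{\vec P}}=c$. \qed

\subsection{Sharpness of \eqref{mainin} for an arbitrary tree}
Fix $a\in(0,\infty)^{m+1}$ with $\sum_j\omega_ja_j=1$. We use the above construction with $s_j=\delta^{a_j}$ and $\lambda=\eta\chi_\cS$, and let $\eta\to0$. By \eqref{lower},
\begin{equation}\label{limit}
\liminf_{\eta\to0}\|\A^r_\lambda\|_{\vec w}\geq\Big(\frac p{ra_0}\Big)^{1/r}\prod_{j=1}^m\frac{p_j'}{a_j}.
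\end{equation}
If $c=1$, take $a=\one$; then the weights are constant and we are done. For $c>1$ we must control the characteristic on the whole tree.

Let $R\in\T$, and let $n$ be the largest integer such that $R$ is contained in an element of $\cS_n$. Then $R\cap X_{n+1}$ is a union of elements of $\cS_{n+1}$. With $\theta=\mu(R\cap X_{n+1})/\mu(R)$, formula \eqref{averages} gives
$$\langle\sigma_j\rangle_R=\Big(\frac{s_j}\delta\Big)^n(1-\theta+\theta\beta_j),\qquad\mbox{where}\quad\beta_j=\frac{s_j\eta}{\delta(1-s_j)}\xrightarrow[\eta\to0]{}\frac1{a_j}.$$
Therefore, by the arithmetic--geometric mean inequality,
$$\limsup_{\eta\to0}\,[\vec w]_{A_{\vec P}}^{1/(mp)}\leq\max_{0\leq\theta\leq1}\frac{G\big((1-\theta)a+\theta\one\big)}{G(a)}\leq\frac1{G(a)}.$$
Now let $a^*$ be a maximizer in \eqref{defC}, and take $a=(1-h)a^*+h\one$ with a small $h>0$. By the concavity of $G$ we have $G(a)>1/\gamma$, so $[\vec w]_{A_{\vec P}}\leq c$ for small $\eta$. The right-hand side of \eqref{limit} tends to $C_r(\vec P,c)$ as $h\to0$. This completes the proof of Theorem \ref{mainthm}. \qed

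\section{On the range of exponents in Theorem \ref{sparsethm}}
In the examples of Section 4, the averages change by the same factors whenever we pass from an element of $\cS_n$ to an element of $\cS_{n+1}$. Under the assumptions of Theorem \ref{sparsethm}\,(iii), it is better to use successors of two different types. Note that now $q_j>1$ and $q_j\omega_j<1$ for all $0\leq j\leq m$.

\begin{proof}[Proof of Theorem {\rm\ref{sparsethm}\,(iii)}]
\emph{Step 1. A branching example.} Let $s^+,s^-\in(0,1)^{m+1}$, and let $\E$ denote the arithmetic mean over the two signs. Assume that
\begin{equation}\label{adm2}
\E\,G(s^\pm)=1-\eta,\qquad G(\one-\E s^\pm)=\eta/\gamma,
\end{equation}
and put $\delta_\pm=G(s^\pm)/2$ and $z_j=\E(s_j^\pm)^{1/q_j}$. We build a tree on $X=[0,1)$ with Lebesgue measure, starting from $X\in\cS$. Each $Q\in\cS$ is split into three intervals $Q_+$, $Q_-$, $E_Q$ of lengths $\delta_+|Q|$, $\delta_-|Q|$, $\eta|Q|$. The intervals $Q_\pm$ are added to $\cS$, while $E_Q$ is subdivided by repeated halving. Clearly, $\cS$ is $\eta$-sparse.

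For $0\leq j\leq m$, we define functions $\sigma_j$ and $f_j$, constant on each $E_Q$ and equal to $1$ on $E_X$. In passing from $E_Q$ to $E_{Q_\pm}$, we multiply $\sigma_j$ by $s_j^\pm/(2\delta_\pm)$ and $f_j$ by $(s_j^\pm)^{1/q_j}/(2\delta_\pm)$. Then $G(\sigma_0,\ldots,\sigma_m)=1$, and for $Q\in\cS$,
$$\langle\sigma_j\rangle_Q=\frac\eta{1-\E s_j^\pm}\,\sigma_j|_{E_Q}.$$
By \eqref{adm2}, the weights $w_j=\sigma_j^{1-p_j}$ satisfy $v_{\vec w}=\sigma_0$ and $[\vec w]_{A_{\vec P}}=c$.

Let $p_0=q_0'$. If $Q$ belongs to the $n$-th generation of $\cS$, then on $E_Q$ we have
$$f_0\prod_{i=1}^mf_i^r=f_j^{p_j}\sigma_j^{1-p_j}=\frac{2^{-n}}{|Q|},\qquad0\leq j\leq m.$$
Now redefine all $f_j$ to be $0$ on the intervals of generation $L$. Then $\int_Xf_j^{p_j}\sigma_j^{1-p_j}=L\eta$, and $\langle f_j\rangle_Q=\eta(1-z_j^{L-n})(1-z_j)^{-1}f_j|_{E_Q}$ for $n<L$. Since $1/p_0+r/p=1$, H\"older's inequality gives
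$$L\eta\,\|\A_\cS^r\|_{\vec w}^r\geq\int_Xf_0\,\big(\A_\cS^r(f_1,\ldots,f_m)\big)^r=\sum_{n<L}\frac{\eta(1-z_0^{L-n})}{1-z_0}\prod_{j=1}^m\Bigg(\frac{\eta(1-z_j^{L-n})}{1-z_j}\Bigg)^r.$$
Letting $L\to\infty$, we obtain
\begin{equation}\label{lower2}
\|\A^r_\cS\|_{\vec w}^{1/m}\geq\eta\prod_{j=0}^m(1-z_j)^{-q_j\omega_j}.
\end{equation}

\emph{Step 2. A perturbation of the maximizer.} Let $s$ be a maximizer in \eqref{defK}, and let $s_i$ and $s_l$ be its smallest and largest coordinates. As $\eta\to1$, we have $s_i\leq1-\eta\to0$. On the other hand, $s_l$ stays in a compact subset of $(0,1)$, because \eqref{adm} gives $1-s_l\leq\eta/\gamma\leq(1-s_l)^{\omega_l}$ and $\gamma>1$. In particular, $s_i<s_l$ for $\eta$ close to $1$. Set
$$s_i^\pm=s_i\big(e^u(1\pm\e)\big)^{1/\omega_i},\qquad s_l^\pm=s_le^{-u/\omega_l},\qquad s_j^\pm=s_j\quad\mbox{for }j\neq i,l.$$
The first condition in \eqref{adm2} holds for all small $u$ and $\e$. Write $k_j=k(s_j)$ and $\zeta_j=\zeta_j(s_j)$, in the notation of Section 2. We will use the expansion $\E(1\pm\e)^\beta=1+\beta(\beta-1)\e^2/2+O(\e^4)$. By the implicit function theorem, the second condition in \eqref{adm2} is satisfied for
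$$u=u(\e)=\frac{k_i}{k_l-k_i}\Big(\frac1{\omega_i}-1\Big)\frac{\e^2}2+O(\e^4).$$
For $\e=0$, the right-hand side of \eqref{lower2} equals $K_r(\vec P,c,\eta)^{1/m}$. For small $\e$, its logarithm changes by
$$\Bigg[\Big(\frac1{q_i\omega_i}-1\Big)\zeta_i-\Big(\frac1{\omega_i}-1\Big)k_i\,\frac{\zeta_l-\zeta_i}{k_l-k_i}\Bigg]\frac{\e^2}2+O(\e^4).$$
As $\eta\to1$, the quotient $(\zeta_l-\zeta_i)/(k_l-k_i)$ remains bounded, while $k_i/\zeta_i\to0$, since $s_i\to0$ and $q_i>1$. As $q_i\omega_i<1$, the expression in the square brackets is positive for $\eta$ close to $1$. For such an $\eta$ and a small $\e>0$, we get $\|\A_\cS^r\|_{\vec w}>K_r(\vec P,c,\eta)$.
\end{proof}

\end{document}
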